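\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Curves through finite sets of points and through their projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $Z\subset\PP^n_{\CC}$ of $bd$ points, $n\geq4$, is $(b,d)$-geprofi if its projection from a general point is the intersection of a curve of degree $b$ and a hypersurface of degree $d$. We classify these sets for all $d>b$. They are exactly the transverse degree $d$ sections of curves of degree $b$ having no point of embedding dimension $n$. The main tool is a lifting theorem. An integral curve of degree $b$ that contains at least $2b^{3/2}$ points of a very general projection of a finite set is the image of a curve of degree $b$ through the corresponding points of the set. In $\PP^4$ the exponent $3/2$ is optimal. It has been asked whether a $(b,d)$-geprofi set in $\PP^4$ can fail to lie on a curve of degree $b$. We show that it cannot when $4b<d(d+2)$, when $b\leq5$, or when $b\geq4d^3$. This leaves finitely many $b$ for each $d$, and for these the question remains open.
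\end{abstract}

\maketitle

\section{Introduction}

\subsection{General Context}
The ground field is $\CC$. A curve is a reduced projective scheme of pure dimension one, which may be reducible. For $P\in\PP^n$ we write $\pi_P\colon\PP^n\dashrightarrow\PP^{n-1}$ for the projection from $P$.

A curve through a finite set $Z\subset\PP^n$ projects to a curve through $\pi_P(Z)$. Usually $\pi_P(Z)$ lies on many other curves as well, and these need have nothing to do with curves through $Z$. For instance, six general points of $\PP^4$ project to six points of a twisted cubic, although no twisted cubic passes through the original points. So in order to recover the geometry of $Z$ from that of $\pi_P(Z)$ we need to know which curves come from $\PP^n$. This matters especially for the following sets.

\begin{definition}\label{d.geprofi}
Let $n\geq4$. A set $Z\subset\PP^n$ of $bd$ points is {\it $(b,d)$-geprofi} if, for every $P$ in some dense open subset of $\PP^n$, we have $\pi_P(Z)=C\cap S$ for a curve $C\subset\PP^{n-1}$ of degree $b$ and a hypersurface $S\subset\PP^{n-1}$ of degree $d$.
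\end{definition}

\subsection{History}
Geprofi sets (for general projection is a full intersection) were introduced by Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond in \cite{geprofi}, where Definition \ref{d.geprofi} is given for $n=4$. That paper determines the pairs $(b,d)$ for which nontrivial examples exist. It describes the sets that are already the intersection of a curve of degree $b$ and a surface of degree $d$ in $\PP^4$, and it classifies the $(b,2)$-geprofi sets in linear general position. For $d$ large with respect to $b$ it constructs geprofi sets on smooth curves of degree $b$ in $\PP^4$. More recently, Pokora and Szemberg \cite{PS} showed that the Cremona--Richmond configuration is $(5,3)$-geprofi, using five lines of $\PP^4$ that contain it.

In the last two constructions the curve comes from $\PP^4$, and only the surface is new in the projection. The introduction of \cite{geprofi} asks whether one can do without such a curve.

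\begin{question}[\cite{geprofi}]\label{q.main}
Is there a $(b,d)$-geprofi set in $\PP^4$ that lies on no curve of degree $b$?
\end{question}

One dimension lower such sets do exist, even with $d>b$. The twelve points of $\PP^3$ given by the root system $D_4$ project to the complete intersection of a cubic and a quartic \cite[Appendix]{CM}. They lie on no quadric, and hence on no curve of degree three.

\subsection{Questions and Results}
Our first result applies to every finite set. As usual, a very general point is one outside a countable union of hypersurfaces.

\begin{theorem}[Lifting theorem]\label{t.lift}
Let $Z\subset\PP^n$, $n\geq4$, be a finite set and let $P$ be a very general point. Let $\Gamma\subset\PP^{n-1}$ be an integral curve of degree $b$, and put $Z_\Gamma=\{z\in Z:\pi_P(z)\in\Gamma\}$. If
\[
|Z_\Gamma|>b\left(\sqrt{4b+1}-1\right),
\]
then $\Gamma=\pi_P(\widetilde\Gamma)$ for an integral curve $\widetilde\Gamma\subset\PP^n$ of degree $b$ that contains $Z_\Gamma$.
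\end{theorem}

The hypothesis holds if $|Z_\Gamma|\geq2b^{3/2}$. For $n=4$ the conclusion can fail with $|Z_\Gamma|>b^{3/2}/6$ (see Example \ref{e.sharp}). No assumption is made on the singularities of $\Gamma$ or on the position of the points.

Theorem \ref{t.lift} leads to a complete description of the geprofi sets whose curve has smaller degree than their hypersurface. In particular, nothing like the $D_4$ example occurs for $n\geq4$.

\begin{theorem}[Classification for $d>b$]\label{t.class}
Let $n\geq4$ and $d>b$. A set $Z\subset\PP^n$ of $bd$ points is $(b,d)$-geprofi if and only if it is the intersection of a hypersurface of degree $d$ with a curve $\widetilde C\subset\PP^n$ of degree $b$ that has no point of embedding dimension $n$. The curve $\widetilde C$ is determined by $Z$.
\end{theorem}

For Question \ref{q.main} we can go well beyond the range $d>b$.

\begin{theorem}\label{t.question}
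Let $Z\subset\PP^4$ be a $(b,d)$-geprofi set. Then $Z$ lies on a curve of degree $b$ in each of the following cases:
\begin{enumerate}
\item[(a)] $4b<d(d+2)$;
\item[(b)] $b\leq5$ or $d\leq2$;
\item[(c)] $b\geq4d^3$.
\end{enumerate}
\end{theorem}

This falls short of a full answer to Question \ref{q.main}. We do not decide the cases with $d\geq3$, $b\geq6$ and $d(d+2)/4\leq b<4d^3$.

Theorem \ref{t.lift} is a counterpart, for projections, of Laudal's theorem on lifting a curve through the general plane section of a space curve \cite{Laudal}. We prove it by differentiating $\Gamma$ with respect to $P$. Attacking a lifting problem through the first order variation of a family is an old idea. It underlies the theory of foci, which Chiantini and Ciliberto \cite{CC} applied to hyperplane sections. The point here is that the normal bundle of a space curve has rank two, so that the obstruction to lifting can be placed in its determinant. There it is controlled by Halphen's bound for the genus.

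\subsection{Summary}
Section \ref{s.prelim} fixes the meaning of very general and states the classical results that we use. In Section \ref{s.criteria} we give three criteria for a curve to lift. In Section \ref{s.lift} we deduce Theorem \ref{t.lift} and show that its order of growth is correct. Section \ref{s.geprofi} contains the proofs of Theorems \ref{t.class} and \ref{t.question}, and Section \ref{s.open} lists what remains open.

\section{Preliminaries}\label{s.prelim}

\subsection{Very general centers}\label{ss.centers}
Given a finite set $Z\subset\PP^n$, we fix a countable algebraically closed subfield $k\subset\CC$ over which the points of $Z$ are defined. If $Z$ is geprofi, we also require the open set in Definition \ref{d.geprofi} to be defined over $k$. We call $P\in\PP^n$ {\it very general} if it lies on no hypersurface defined over $k$. Such points are Zariski dense, they belong to every dense open set defined over $k$, and for each of them $\pi_P$ is injective on $Z$.

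Let $x_0,\ldots,x_{n-1},w$ be coordinates defined over $k$. A very general point has the form
\[
P=[a_0:\cdots:a_{n-1}:1],
\]
where the $a_i$ are algebraically independent over $k$. The projection $\pi_P$ is given by the linear forms
\[
y_i=x_i-a_iw,\qquad 0\leq i\leq n-1.
\]
In characteristic zero derivations extend to arbitrary field extensions. Hence there are derivations $\partial_i\colon\CC\to\CC$ with
\begin{equation}\label{eq.partial}
\partial_i(k)=0\qquad\text{and}\qquad\partial_i(a_j)=\delta_{ij}.
\end{equation}
We use these in place of a family of curves parametrized by $P$. The next fact is standard.

\begin{lemma}\label{l.extend}
Let $X$ be a smooth integral curve, let $q\in X$, and let $\partial$ be a derivation of $\CC$. Then $\partial$ extends to a derivation $D$ of $\CC(X)$ that preserves $\mO_{X,q}$ and satisfies
\[
(Df)(q)=\partial(f(q))\qquad\text{for all }f\in\mO_{X,q}.
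\]
\end{lemma}

\begin{proof}
Let $\tau$ be a local parameter at $q$. Extend $\partial$ to $\CC[\tau]_{(\tau)}$ by setting $D\tau=0$. The ring $\mO_{X,q}$ is a localization of an \'etale algebra over $\CC[\tau]_{(\tau)}$, so $D$ extends uniquely to it, and then to its fraction field. If $f=f(q)+\tau h$ with $h\in\mO_{X,q}$, then $Df=\partial(f(q))+\tau Dh$.
\end{proof}

\subsection{Genus and regularity of curves}
We need Halphen's bound, proved by Gruson and Peskine \cite{GP}; see also \cite{Harris}.

\begin{theorem}[Halphen's bound]\label{t.halphen}
Let $s\geq1$. If an integral curve in $\PP^3$ of degree $b>s(s-1)$ lies on no surface of degree less than $s$, then its geometric genus $g$ satisfies
\[
2g-2\leq b\left(\frac bs+s-4\right).
\]
\end{theorem}

Taking $s=2$, we see that a nonplanar integral curve in $\PP^3$ has $g\leq1$ if $b\leq4$, and $g\leq2$ if $b\leq5$.

\begin{lemma}\label{l.normal}
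If $C\subset\PP^m$ is a curve of degree $b$ and $d\geq b-1$, then $H^0(\mO_{\PP^m}(d))\to H^0(\mO_C(d))$ is surjective.
\end{lemma}

\begin{proof}
The ideal sheaf of an integral curve of degree $\beta$ is $\beta$-regular \cite{GLP}. If two ideal sheaves are $r$-regular and $r'$-regular and define schemes meeting in a finite set, then their product is $(r+r')$-regular \cite{Sidman}. Their intersection contains the product with a quotient of finite length, so it is $(r+r')$-regular too. By induction on the number of components, $\mathcal I_C$ is $b$-regular. Thus $H^1(\mathcal I_C(d))=0$ for $d\geq b-1$.
\end{proof}

\section{Criteria for lifting a curve}\label{s.criteria}

In this section $Z\subset\PP^n$, $n\geq4$, is a finite set, $P$ is very general, and $\Gamma\subset\PP^{n-1}$ is an integral curve of degree $b$.

\begin{definition}
We say that $\Gamma$ {\it lifts} if there is an integral curve $\widetilde\Gamma\subset\PP^n\setminus\{P\}$ of degree $b$ with $Z_\Gamma\subset\widetilde\Gamma$ and $\pi_P(\widetilde\Gamma)=\Gamma$.
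\end{definition}

\begin{notation}\label{n.setup}
Let $X\to\Gamma$ be the normalization, let $g$ be the genus of $X$, and let $L$ be the pullback of $\mO(1)$ to $X$. We regard the $y_i$ as sections of $L$.

A linear change of $x_0,\ldots,x_{n-1}$ over $k$ changes $y_0,\ldots,y_{n-1}$ by the same matrix, and $GL_n(k)$ is Zariski dense in $GL_n(\CC)$. So we may assume that $y_0,\ldots,y_3$ have no common zero on $\Gamma$ and map it birationally onto a curve $\Gamma_0\subset\PP^3$, which again has degree $b$. (When $n=4$ we simply have $\Gamma_0=\Gamma$.) Let $t$ be the least degree of a surface containing $\Gamma_0$.

For each $z\in Z_\Gamma$ choose a point $q_z\in X$ over $\pi_P(z)$. Let $\Delta=\sum q_z$, a reduced divisor of degree $N=|Z_\Gamma|$. Write $z=[\xi_0:\cdots:\xi_{n-1}:\zeta]$ with coordinates in $k$. There is a unique nonzero element $u_z$ of the fiber of $L$ at $q_z$ such that
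\begin{equation}\label{eq.value}
y_i(q_z)=(\xi_i-a_i\zeta)\,u_z,\qquad 0\leq i\leq n-1.
\end{equation}
We put $\lambda_z=\zeta u_z$. This records the coordinate of $z$ that the projection forgets.
\end{notation}

\begin{lemma}\label{l.section}
If there is a section $\mu\in H^0(X,L)$ with $\mu(q_z)=\lambda_z$ for all $z\in Z_\Gamma$, then $\Gamma$ lifts.
\end{lemma}

\begin{proof}
The $y_i$ have no common zero, so
\[
[\,y_0+a_0\mu:\cdots:y_{n-1}+a_{n-1}\mu:\mu\,]
\]
defines a morphism $X\to\PP^n\setminus\{P\}$. Its composition with $\pi_P$ is the normalization of $\Gamma$. Hence it is birational onto a curve of degree $\deg L=b$. By \eqref{eq.value} it sends $q_z$ to $z$.
\end{proof}

\subsection{Moving the center}
Let $u$ be a nonzero rational section of $L$ and put
\[
\by=(y_0/u,\ldots,y_3/u)\in\CC(X)^4.
\]
A prime will denote the $\CC$-linear derivative with respect to some nonconstant function on $X$. The span $T\subset\CC(X)^4$ of $\by$ and $\by'$ has dimension two, and it does not depend on these choices. Let $\mT\subset\mO_X^4$ be the subbundle with generic fiber $T$, and let
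\[
\mQ=\mO_X^4/\mT.
\]
This is a bundle of rank two, generated by the images $e_0,\ldots,e_3$ of the standard basis. When $\Gamma_0$ is smooth, $\mQ\otimes L$ is its normal bundle.

The element $\by\wedge d\by$ defines a nonzero map $L^{-2}\otimes\omega_X^{-1}\to\det\mT$. Dualizing gives an inclusion of line bundles
\begin{equation}\label{eq.det}
\det\mQ\subseteq\omega_X\otimes L^2.
\end{equation}

When $P$ moves in the $i$-th coordinate direction, each point $\pi_P(z)$ moves parallel to $e_i$, with speed proportional to $\lambda_z$. The curve has to follow these points, and the next lemma makes this precise.

\begin{lemma}\label{l.fields}
There are sections $\nu_0,\ldots,\nu_3\in H^0(X,\mQ\otimes L)$ such that
\[
\nu_i(q_z)=e_i(q_z)\otimes\lambda_z\qquad\text{for all }z\in Z_\Gamma\text{ and }0\leq i\leq3.
\]
\end{lemma}

\begin{proof}
Let $D$ be any extension of $\partial_i$ to $\CC(X)$. Define a rational section of $\mQ\otimes L$ by
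\[
\nu_i=-(D\by\bmod T)\otimes u.
\]
Two extensions differ by a $\CC$-linear derivation, and such a derivation sends $\by$ to a multiple of $\by'$. So $\nu_i$ does not depend on $D$. Replacing $u$ by $u/h$ replaces $\by$ by $h\by$, and $D(h\by)\equiv hD\by\bmod T$. So $\nu_i$ does not depend on $u$ either.

Now fix $q\in X$. Take for $u$ a generator of $L$ near $q$, and take $D$ as in Lemma \ref{l.extend}. Then $\by$ and $D\by$ are regular at $q$, and hence so is $\nu_i$. If $q=q_z$, we may also assume that $u(q)=u_z$. By Lemma \ref{l.extend}, \eqref{eq.value} and \eqref{eq.partial}, the $j$-th entry of $(D\by)(q_z)$ is then
\[
\partial_i(\xi_j-a_j\zeta)=-\delta_{ij}\zeta.
\]
This gives the stated value of $\nu_i(q_z)$.
\end{proof}

\subsection{Three criteria}
The first criterion is useful when $\Gamma_0$ lies on a surface of small degree.

\begin{proposition}[Curves on a surface of small degree]\label{p.surface}
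If $N>(2t-1)b$, then $\Gamma$ lifts.
\end{proposition}

\begin{proof}
Let $G$ be a nonzero form of degree $t$ vanishing on $\Gamma_0$. By the minimality of $t$, the partial derivatives of $G$ do not all vanish on $\Gamma_0$. They therefore define a nonzero map $\mO_X^4\to L^{t-1}$. This map kills $\by$ by Euler's formula and $\by'$ by the chain rule. So it induces a surjection $\varphi\colon\mQ\to M$ onto a line bundle $M$ of degree at most $(t-1)b$.

Consider the sections
\[
\varphi(\nu_i)\varphi(e_j)-\varphi(\nu_j)\varphi(e_i)\in H^0(X,M^2\otimes L).
\]
They vanish on $\Delta$ by Lemma \ref{l.fields}. Since $\deg(M^2\otimes L)\leq(2t-1)b<N$, they are zero. The sections $\varphi(e_i)$ have no common zero, so the quotients $\varphi(\nu_i)/\varphi(e_i)$ patch to a regular section $\mu$ of $L$. By Lemma \ref{l.fields} we have $\mu(q_z)=\lambda_z$, and Lemma \ref{l.section} applies.
\end{proof}

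For the other two criteria we use all of $\mQ$. For $0\leq i,j\leq3$ put
\[
\sigma_{ij}=\nu_i\wedge e_j+\nu_j\wedge e_i\in H^0(X,\det\mQ\otimes L).
\]
By Lemma \ref{l.fields} the value of $\sigma_{ij}$ at $q_z$ is $(e_i\wedge e_j+e_j\wedge e_i)\otimes\lambda_z=0$. Thus by \eqref{eq.det} we have
\begin{equation}\label{eq.sigma}
\sigma_{ij}\in H^0\bigl(X,\omega_X\otimes L^3(-\Delta)\bigr).
\end{equation}

\begin{lemma}\label{l.sigma}
If $\sigma_{ij}=0$ for all $i$ and $j$, then $\Gamma$ lifts.
\end{lemma}

\begin{proof}
After renumbering, $e_0,e_1$ is a basis of the generic fiber of $\mQ$. The equations $\sigma_{00}=\sigma_{11}=0$ give $\nu_0=\mu_0e_0$ and $\nu_1=\mu_1e_1$ for rational sections $\mu_0,\mu_1$ of $L$. Then $\sigma_{01}=(\mu_0-\mu_1)\,e_0\wedge e_1$, so $\mu_0=\mu_1$. Call this section $\mu$. For $i=0,1$ and any $j$ we have
\[
0=\sigma_{ij}=(\nu_j-\mu e_j)\wedge e_i.
\]
Hence $\nu_j=\mu e_j$ for all $j$. The $\nu_j$ are regular and the $e_j$ have no common zero, so $\mu$ is regular. By Lemma \ref{l.fields} it takes the value $\lambda_z$ at $q_z$. We conclude by Lemma \ref{l.section}.
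\end{proof}

\begin{proposition}[Curves of small genus]\label{p.genus}
If $N>2g-2+3b$, then $\Gamma$ lifts.
\end{proposition}

\begin{proof}
The line bundle in \eqref{eq.sigma} has negative degree, so Lemma \ref{l.sigma} applies.
\end{proof}

We can gain a little by noting that $(\sigma_{ij})$ is a moving quadric containing the tangent line of $\Gamma_0$.

\begin{proposition}[Curves of genus at most two]\label{p.two}
If $g\leq2$ and $N\geq3b$, then $\Gamma$ lifts.
\end{proposition}

\begin{proof}
By Proposition \ref{p.surface} we may assume that $\Gamma_0$ is not planar. Then $\by,\by',\by'',\by'''$ is a basis of $\CC(X)^4$, because the Wronskian of linearly independent functions is nonzero.

Suppose that the $\sigma_{ij}$ are not all zero. The line bundle in \eqref{eq.sigma} has degree at most $2g-2$. Hence the $\sigma_{ij}$ span a $\CC$-vector space of dimension one or two, and dimension two requires $g=2$. Dividing the matrix $(\sigma_{ij})$ by one of its nonzero entries gives a symmetric bilinear form $B$ on $\CC(X)^4$. For $v\in T$ we have $\sum v_ie_i=0$, so
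\[
\sum_{i,j}v_iv_j\sigma_{ij}=2\Bigl(\sum_iv_i\nu_i\Bigr)\wedge\Bigl(\sum_jv_je_j\Bigr)=0.
\]
Therefore
\begin{equation}\label{eq.isotropic}
B(\by,\by)=B(\by,\by')=B(\by',\by')=0.
\end{equation}

\textbf{Case 1. The span has dimension one.} Here $B$ is constant. Differentiating the last two equations of \eqref{eq.isotropic} gives $B(\by,\by'')=B(\by',\by'')=0$. Differentiating $B(\by,\by'')=0$ then gives $B(\by,\by''')=0$. So $\by$ lies in the kernel of the nonzero constant matrix $B$. This is impossible since $\Gamma_0$ is not planar.

\textbf{Case 2. The span has dimension two.} Here $g=2$ and $B=B_1+hB_2$, where $B_1,B_2$ are linearly independent constant forms and $h$ is a nonconstant function. Differentiating $B(\by,\by)=0$ and using \eqref{eq.isotropic} gives $h'B_2(\by,\by)=0$. Hence $\Gamma_0$ lies on the quadric defined by $B_2$, and then also on the one defined by $B_1$. These quadrics are irreducible since $\Gamma_0$ is not planar. So $b\leq4$, which forces $g\leq1$, a contradiction.

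Thus all $\sigma_{ij}$ vanish, and Lemma \ref{l.sigma} applies.
\end{proof}

\section{The lifting theorem}\label{s.lift}

Propositions \ref{p.surface} and \ref{p.genus} complement each other, because a curve that lies on no surface of small degree cannot have large genus.

\begin{proof}[Proof of Theorem \ref{t.lift}]
We use Notation \ref{n.setup}. Let $s$ be the positive integer with
\[
s(s-1)<b\leq s(s+1).
\]

\textbf{Case 1. $t<s$.} The inequality $s(s-1)<b$ says that $2s-1<\sqrt{4b+1}$. Hence
\[
(2t-1)b\leq(2s-3)b<b\left(\sqrt{4b+1}-1\right)<N,
\]
and $\Gamma$ lifts by Proposition \ref{p.surface}.

\textbf{Case 2. $t\geq s$.} By the choice of $s$ we have $|b/s-s|\leq1$, so
\[
\left(\frac bs+s\right)^2=4b+\left(\frac bs-s\right)^2\leq4b+1.
\]
Theorem \ref{t.halphen}, applied to $\Gamma_0$, now gives
\[
2g-2+3b\leq b\left(\frac bs+s-1\right)\leq b\left(\sqrt{4b+1}-1\right)<N,
\]
and $\Gamma$ lifts by Proposition \ref{p.genus}.
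\end{proof}

\begin{example}[The exponent $3/2$ is optimal in $\PP^4$]\label{e.sharp}
Let $c\geq2$, $b=c^2$ and $N=\binom{c+3}{3}-2$, so $N>b^{3/2}/6$. On a smooth complete intersection of type $(c,c)$ in $\PP^3$, a general set of $N$ points imposes independent conditions on forms of degree $c$. Imposing independent conditions is an open property, and so is the smoothness of the base curve of the resulting pencil. Hence $N$ general points of $\PP^3$ lie on a smooth integral curve of degree $b$. In particular, if $Z\subset\PP^4$ consists of $N$ general points and $P$ is very general, then $\pi_P(Z)$ lies on such a curve $\Gamma$.

Suppose that $\Gamma$ lifts, and let $m=\lceil(24b)^{1/3}\rceil$. An integral curve of degree $b$ imposes at most $mb+1$ conditions on forms of degree $m$. The general set $Z$ imposes $\min\{N,\binom{m+4}{4}\}$ conditions, and $\binom{m+4}{4}>m^4/24+1\geq mb+1$. So $N\leq mb+1$. This is false for large $c$, since $mb$ has order $c^{8/3}$ and $N$ has order $c^3$. Thus for large $c$ the curve $\Gamma$ does not lift.
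\end{example}

\section{The curve of a geprofi set}\label{s.geprofi}

\subsection{Lifting the curve}

\begin{proposition}\label{p.geprofi}
Let $Z\subset\PP^n$ be $(b,d)$-geprofi, let $P$ be very general, and write $\pi_P(Z)=C\cap S$ as in Definition \ref{d.geprofi}. Let $\Gamma$ be a component of $C$, of degree $\beta$. Then $|Z_\Gamma|=d\beta$. Moreover $\Gamma$ lifts if $4\beta<d(d+2)$, and also if $\beta\leq5$ and $d\geq3$.
\end{proposition}

\begin{proof}
No component of $C$ lies in $S$, so $\Gamma$ meets $S$ in at most $d\beta$ points by B\'ezout's Theorem. Since $|C\cap S|=bd$, equality holds for every component.

The inequality $4\beta<d(d+2)$ is equivalent to $d>\sqrt{4\beta+1}-1$, so in this case Theorem \ref{t.lift} applies. Now let $\beta\leq5$ and $d\geq3$. If $\Gamma_0$ is planar, we apply Proposition \ref{p.surface} with $t=1$. If it is not, then $g\leq2$, and we apply Proposition \ref{p.two}.
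\end{proof}

\begin{remark}
The condition $d\geq3$ cannot be dropped from the last statement. As observed in \cite{geprofi}, six general points of $\PP^4$ project to the intersection of a twisted cubic and a quadric, and this cubic does not lift.
\end{remark}

\subsection{Classification of $(b,d)$-geprofi sets for $d>b$}

\begin{proof}[Proof of Theorem \ref{t.class}]
In Steps 1 to 3 we assume that $Z$ is $(b,d)$-geprofi. Step 4 proves the converse.
\medskip

\noindent\textbf{Step 1.} {\it $Z$ is a transverse hypersurface section of a curve of degree $b$.}
\medskip

Let $P$ be very general and write $\pi_P(Z)=C\cap S$. Since $4b\leq4(d-1)<d(d+2)$, every component of $C$ lifts by Proposition \ref{p.geprofi}. The union $\widetilde C$ of these lifts is a curve of degree $b$ containing $Z$. Let $F_P$ be the equation of the cone over $S$ with vertex $P$. It vanishes on $Z$ and on no component of $\widetilde C$. Since $|Z|=bd$, B\'ezout's Theorem shows that $F_P$ cuts out exactly $Z$ on $\widetilde C$, that $\widetilde C$ is smooth at the points of $Z$, and that the intersection is transverse.
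\medskip

\noindent\textbf{Step 2.} {\it $\widetilde C$ is the only curve of degree $b$ containing $Z$.}
\medskip

Let $C'$ be such a curve. It is the set-theoretic intersection of the hypersurfaces of degree $b$ containing it (the cones over its general plane projections suffice). A component of $\widetilde C$ of degree $\beta$ contains $d\beta>b\beta$ points of $Z$, so it lies on each of these hypersurfaces. Thus $\widetilde C\subseteq C'$, and the two curves are equal because they have the same degree. In particular, $\widetilde C$ does not depend on $P$.
\medskip

\noindent\textbf{Step 3.} {\it $\widetilde C$ has no point of embedding dimension $n$.}
\medskip

Suppose that $O$ is such a point. It is singular, so $O\notin Z$, and $F_P(O)\neq0$ for every very general $P$. By Euler's formula $\nabla F_P(O)\neq0$, so this vector defines a hyperplane $\Pi_P\subset\PP^n$. Since $F_P$ defines a cone with vertex $P$, its derivative in the direction of $P$ is identically zero. Hence $P\in\Pi_P$.

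Let $P'$ be another very general point. By Steps 1 and 2, the forms $F_P$ and $F_{P'}$ cut out the same Cartier divisor on $\widetilde C$. So $F_P/F_{P'}$ is a nowhere vanishing regular function on $\widetilde C$. It is therefore a constant $c\neq0$ on the connected component of $\widetilde C$ containing $O$. The form $F_P-cF_{P'}$ vanishes on $\widetilde C$ near $O$. As the embedding dimension at $O$ is $n$, the gradient of this form vanishes at $O$. Thus $\Pi_P=\Pi_{P'}$. It follows that a single hyperplane contains all very general points, which is absurd.
\medskip

\noindent\textbf{Step 4.} {\it The converse.}
\medskip

Let $\widetilde C$ be a curve of degree $b$ with no point of embedding dimension $n$, and let $F$ be a form of degree $d$ cutting out $Z$ on it. The secant lines of $\widetilde C$ and its tangent lines at smooth points sweep out a set of dimension at most $3<n$. The embedded tangent spaces at the finitely many singular points are proper linear subspaces. So for $P$ in a dense open set, $\pi_P$ maps $\widetilde C$ isomorphically onto a curve $C\subset\PP^{n-1}$ of degree $b$, and it identifies $\mO_{\widetilde C}(1)$ with $\mO_C(1)$.

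Under this isomorphism $F$ becomes a section of $\mO_C(d)$ with zero set $\pi_P(Z)$. By Lemma \ref{l.normal} this section is the restriction of a form of degree $d$ on $\PP^{n-1}$. Hence $Z$ is $(b,d)$-geprofi.
\end{proof}

As an illustration, here is the first case in linear general position.

\begin{corollary}
Let $d\geq5$. A set $Z\subset\PP^4$ of $4d$ points in linear general position is $(4,d)$-geprofi if and only if it lies on a rational normal quartic.
\end{corollary}

\begin{proof}
Any $4d$ points of a rational normal quartic are cut out on it by a hypersurface of degree $d$, so they are geprofi by Theorem \ref{t.class}. Conversely, let $Z$ be geprofi, with curve $\widetilde C$. A component of $\widetilde C$ spanning a linear space of dimension $r<4$ would have degree at least $r$. It would then contain at least $dr>r+1$ points of $Z$, contrary to linear general position. So every component is nondegenerate, and hence has degree at least $4$. Thus $\widetilde C$ is a rational normal quartic.
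\end{proof}

\subsection{Geprofi sets in $\PP^4$ and curves of degree $b$}

\begin{proof}[Proof of Theorem \ref{t.question}]
It is enough to find a curve of degree at most $b$ through $Z$, since we can add lines to it. If $d\leq2$, then $Z$ has at most $2b$ points and lies on $b$ lines. In the remaining cases of (a) and (b), every component of $C$ lifts by Proposition \ref{p.geprofi}, and we take the union of the lifts.

For (c), let $Y$ be the base locus of the forms of degree $d$ vanishing on $Z$. For general $P$, the image $\pi_P(Y)$ lies on a surface of degree $d$. Hence $\dim Y\leq2$, since a hypersurface of $\PP^4$ projects onto $\PP^3$. Let $W$ be the union of the two-dimensional components of $Y$, which may be empty. A general projection maps $W$ birationally onto its image, so $\deg W\leq d$.

Three general forms of degree $d$ vanishing on $Z$ meet in dimension at most one outside $Y$, and every component of their intersection has dimension at least one. So they cut out $W\cup E$, where $E$ is a curve or is empty. By B\'ezout's inequality $\deg E\leq d^3$.

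Let $m=\lfloor\sqrt{2bd}\rfloor$, so that $\binom{m+2}{2}>bd$. Each component $W_i$ of $W$ maps onto $\PP^2$ by a linear projection, so the forms of degree $m$ restrict on $W_i$ to a space of dimension at least $\binom{m+2}{2}$. Therefore some form of degree $m$ vanishes on $Z\cap W_i$ but not on $W_i$. It cuts out on $W_i$ a curve of degree at most $m\deg W_i$. These curves, together with $E$, contain $Z$. When $b\geq4d^3$ their total degree is at most
\[
d\sqrt{2bd}+d^3\leq\frac b{\sqrt2}+\frac b4<b.\qedhere
\]
\end{proof}

\section{Open problems}\label{s.open}

The first case of Question \ref{q.main} not covered by Theorem \ref{t.question} is $(b,d)=(6,3)$. By Propositions \ref{p.surface}, \ref{p.two} and \ref{p.geprofi}, the curve of an example of this type would be an integral nonplanar sextic of genus $3$ or $4$.

Our criteria use the hypersurface $S$ only to count the points on each component of $C$. Example \ref{e.sharp} shows that counting alone cannot go beyond $b$ of order $d^2$, so the following problem calls for a further idea.

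\begin{problem}
If $d\geq3$, does every component of the curve of a $(b,d)$-geprofi set lift?
\end{problem}

\begin{problem}
What is the best asymptotic constant in Theorem \ref{t.lift} for $n=4$? It lies between $1/6$ and $2$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{CC} L.~Chiantini and C.~Ciliberto, {\it A few remarks on the lifting problem}, Ast\'erisque {\bf 218} (1993), 95--109.

\bibitem{geprofi} L.~Chiantini, {\L}.~Farnik, G.~Favacchio, B.~Harbourne, J.~Migliore, T.~Szemberg and J.~Szpond, {\it Finite sets of points in $\PP^4$ with special projection properties}, Geom. Dedicata {\bf 219} (2025), Paper No.~27; arXiv:2407.01744.

\bibitem{CM} L.~Chiantini and J.~Migliore, {\it Sets of points which project to complete intersections, and unexpected cones}, Trans. Amer. Math. Soc. {\bf 374} (2021), 2581--2607.

\bibitem{GLP} L.~Gruson, R.~Lazarsfeld and C.~Peskine, {\it On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. {\bf 72} (1983), 491--506.

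\bibitem{GP} L.~Gruson and C.~Peskine, {\it Genre des courbes de l'espace projectif}, in: Algebraic Geometry (Troms{\o}, 1977), Lecture Notes in Math. {\bf 687}, Springer, 1978, 31--59.

\bibitem{Harris} J.~Harris, {\it The genus of space curves}, Math. Ann. {\bf 249} (1980), 191--204.

\bibitem{Laudal} O.~A.~Laudal, {\it A generalized trisecant lemma}, in: Algebraic Geometry (Troms{\o}, 1977), Lecture Notes in Math. {\bf 687}, Springer, 1978, 112--149.

\bibitem{PS} P.~Pokora and T.~Szemberg, {\it A Pascal-type construction of the Segre cubic and the Cremona--Richmond configuration}, arXiv:2606.18387.

\bibitem{Sidman} J.~Sidman, {\it On the Castelnuovo--Mumford regularity of products of ideal sheaves}, Adv. Geom. {\bf 2} (2002), 219--229.

\end{thebibliography}

\end{document}
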